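\documentclass[11pt,reqno]{amsart}
\usepackage{times,amsmath,amssymb,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\huff}[1]{\mathrm{P}_{\mathrm{huff}}^{#1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bigO}{O}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Short Route to Extended Formulations from Reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kaibel and Pashkovich used reflections to construct small extended formulations for the permutahedra of all finite reflection groups and for Huffman polytopes. The hard ingredient of their $\bigO(n\log n)$ bounds, and of the later proofs, is the sorting network of Ajtai, Koml\'os, and Szemer\'edi. We prove the same results without it. In its place we construct sorting networks of size $\bigO(n\log n)$ from scratch, by one union bound and one recursion. We also describe the Huffman polytope by a single majorization constraint, so that one sorting network suffices to obtain its extended formulation.
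\end{abstract}

\maketitle

\section{Introduction}

An \emph{extended formulation} of a polytope $P\subseteq\R^n$ is a system of linear inequalities and equations whose solution set is mapped onto $P$ by some affine map. The system may have far fewer inequalities than $P$ has facets. For instance, Ben-Tal and Nemirovski~\cite{BN} found one with $\bigO(k)$ inequalities for the regular $2^k$-gon, and Goemans~\cite{Goe} found one with $\bigO(n\log n)$ inequalities for the permutahedron, which has $2^n-2$ facets.

Kaibel and Pashkovich~\cite{KP} proved a common generalization. Let $G$ be a finite reflection group on $\R^n$, and let $P$ be a polytope in a closed chamber of $G$ that has an extended formulation with $f'$ inequalities. Then the convex hull of the orbit of $P$ has an extended formulation with
\[
 f'+\bigO(n\log n)+\bigO(n\log m)
\]
inequalities, where $I_2(m)$ is the largest dihedral factor of $G$. Their method also gives $\bigO(n\log n)$ inequalities for the \emph{Huffman polytope}, which is spanned by the vectors of leaf depths of binary trees with $n$ leaves.

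Fiorini, Rothvo\ss, and Tiwary~\cite{FRT} simplified the proof for permutahedra by factorizing slack matrices, and Szusterman~\cite{Szu} recently expressed that factorization as a communication protocol. Each of these arguments is a reduction to the existence of sorting networks of size $\bigO(n\log n)$, which is quoted from Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS}. Nearly all of the difficulty lies in this quoted result. Its proof remains delicate after the simplifications by Paterson~\cite{Pat} and Seiferas~\cite{Sei}. Goodrich's Zig-zag Sort~\cite{Goo} gives up logarithmic depth and is much easier to describe, but its analysis involves a family of potential functions and fills most of a paper. Our aim is a proof of the results of~\cite{KP} that is short even with this ingredient included.

The idea can be seen in bubble sort. Cut a $0/1$-vector into blocks of length $b$ and, going from left to right, sort the union of each two adjacent blocks. For every $K$, this pass picks up $b$ ones from the first $K$ blocks (or all of them, if there are fewer) and carries them to block $K$ or beyond. With a linear number of comparisons we can only approximate the operation on two blocks, and the errors may add up along the pass. In Section~\ref{sec:sort} we therefore arrange the pass recursively, so that both the errors and the costs form geometric series. Four passes for each of $b=n,n/2,\dots,1$ then sort the vector (Theorem~\ref{thm:sort}). The only invariant is a bound on the number of ones in one initial segment; we never have to record how far an entry is from its destination.

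Several parts of this construction are borrowed. The approximate operations on two blocks are the halvers of~\cite{AKS}. The plan of passing back and forth over blocks of halving length is that of Zig-zag Sort, the closest earlier construction. The recursive pattern is the one of the Brent--Kung prefix circuit~\cite{BK}, and networks that repair a nearly sorted vector were studied by Schimmler and Starke~\cite{SS}. What we believe to be new is the recursive pass with bounded total error (Lemma~\ref{lem:sweep}) and the resulting analysis.

The step from networks to polytopes (Section~\ref{sec:refl}) and the treatment of the infinite families of reflection groups (Section~\ref{subsec:groups}) follow the ideas of~\cite{KP}. We prove them directly, without the theory of polyhedral relations and their affine generators, and we include the exceptional and the reducible groups. This gives the main result, Theorem~\ref{thm:groups}.

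For Huffman polytopes, the construction outlined in~\cite{KP} combines a sorting network with $n-3$ specially designed networks of logarithmic size. In Section~\ref{subsec:huff} we give a different formulation, in which some variables at one end of a single sorting network are tied to those at the other end (Theorem~\ref{thm:huff}).

The only results we use without proof are the textbook structure theory of finite reflection groups and, for Huffman polytopes, Rado's description of majorization. Section~\ref{sec:concl} discusses what our networks do not achieve.

\section{Sorting Networks}\label{sec:sort}

We write $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$, and we refer to coordinate positions as \emph{wires}. For wires $i<j$, the \emph{comparator} $(i,j)$ exchanges $x_i$ and $x_j$ if $x_i>x_j$. A \emph{network} is a sequence of comparators, and its \emph{size} is their number. It is a \emph{sorting network} if its output is non-decreasing for every input in $\R^n$.

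Networks are monotone with respect to the componentwise order. They also commute with thresholding all coordinates at a common value, so a network sorts as soon as it sorts all $0/1$-vectors. In this section all inputs are $0/1$-vectors. A comparator can then only move a one to the right. Hence \emph{the number of ones on an initial segment of the wires never increases}, a fact that we use throughout.

Divide $Nb$ wires into consecutive blocks $J_1,\dots,J_N$ of length $b$, and let $\omega_K(x)$ be the number of ones of $x$ in the first $K$ blocks. For $0<\eps<1$, we call a network an \emph{$\eps$-sweep} if every input $x$ and its output $x'$ satisfy
\begin{equation}\label{eq:sweep}
 \omega_{K-1}(x')\le(\omega_K(x)-b)_++\eps\,\omega_K(x)\qquad\text{for all }K\in[N].
\end{equation}
The condition is void for $K=1$. An $\eps$-sweep on two blocks is called an \emph{$\eps$-halver}. Thus, given $t$ ones, an $\eps$-halver leaves at most $(t-b)_++\eps t$ of them in its left block, and so at least $\min\{t,b\}-\eps t$ in its right block. Halvers exist by the usual argument with random bipartite graphs.

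\begin{lem}\label{lem:halver}
For all $b$ and $\eps$, there is an $\eps$-halver of size at most $4b/\eps^2$.
\end{lem}

\begin{proof}
Give each wire of $J_1$ a list of $d=\lceil 3/\eps^2\rceil\le4/\eps^2$ partners in $J_2$, all drawn uniformly and independently. Call a set $U$ of wires \emph{closed} if it contains the partners of all wires in $U\cap J_1$. A fixed set $U$ with $t=|U|\le b$ and $|U\cap J_1|>\eps t$ is closed with probability
\[
 \Big(\frac{|U\cap J_2|}{b}\Big)^{d|U\cap J_1|}
 \le\Big(\frac{(1-\eps)t}{b}\Big)^{d\eps t}
 \le e^{-3t}\Big(\frac tb\Big)^t .
\]
There are at most $(2eb/t)^t$ sets of size $t$, and $\sum_{t\ge1}(2e^{-2})^t<1$. So we can choose the partners such that no such set is closed.

The network compares each wire of $J_1$ with its partners, in any order. Values in $J_1$ can only decrease, and values in $J_2$ can only increase. If a wire of $J_1$ ends with a one, each of its partners therefore held a one when they were compared, and still does. Thus the support of the output is closed, and of $t\le b$ ones at most $\eps t$ end in $J_1$.

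If the input has $t>b$ ones, turn $t-b$ of them into zeros. Since the network is monotone and preserves the number of ones, this changes exactly $t-b$ entries of the output. Hence at most $(t-b)+\eps b$ of the original ones end in $J_1$.
\end{proof}

The next lemma is the heart of the proof: the cost per wire of a sweep does not depend on the number of blocks.

\begin{lem}\label{lem:sweep}
For all $N$, $b$, and $\eps$, there is an $\eps$-sweep of size at most $CNb/\eps^2$, where $C=9\cdot256$.
\end{lem}

\begin{proof}
We use induction on $N$, taking the empty network for $N=1$. For $N\ge2$, put $\delta=\eps/8$ and apply
\begin{enumerate}
 \item $\delta$-halvers to the pairs $(J_1,J_2),(J_3,J_4),\dots$,
 \item a $6\delta$-sweep to the even blocks $J_2,J_4,\dots$,
 \item $\delta$-halvers to the pairs $(J_2,J_3),(J_4,J_5),\dots$.
\end{enumerate}
Steps (1) and (3) use $N-1$ halvers together, so the size is at most
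\[
 N\,\frac{4b}{\delta^2}+C\,\frac N2\,\frac{b}{(6\delta)^2}
 =\Big(256+\frac89\,C\Big)\frac{Nb}{\eps^2}=C\,\frac{Nb}{\eps^2}.
\]
Let $x$ be the input, $y$ the vector after step~(2), and $x'$ the output. Fix $K\ge2$ and put $a=\omega_K(x)$.

Let $K$ be even, and let $t_1,\dots,t_{K/2}$ be the numbers of ones in the first $K/2$ pairs of step~(1); they add up to $a$. After that step, the number $E\le a$ of ones in $J_2,J_4,\dots,J_K$ satisfies
\[
 E\ge\sum_i\big(\min\{t_i,b\}-\delta t_i\big)\ge\min\{a,b\}-\delta a .
\]
Step~(2) does not touch the other $a-E$ ones, and it leaves at most $(E-b)_++6\delta E$ ones in $J_2,J_4,\dots,J_{K-2}$. Therefore
\begin{equation}\label{eq:even}
 \omega_{K-1}(y)\le a-\min\{E,b\}+6\delta E\le(a-b)_++7\delta a ,
\end{equation}
and \eqref{eq:sweep} follows from $\omega_{K-1}(x')\le\omega_{K-1}(y)$.

Let $K$ be odd. The halver on $(J_{K-1},J_K)$ in step~(3) receives $t=\omega_K(y)-\omega_{K-2}(y)\le a$ ones. Hence
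\begin{align*}
 \omega_{K-1}(x')&\le\omega_{K-2}(y)+(t-b)_++\delta t\\
 &=\max\{\omega_{K-2}(y),\,\omega_K(y)-b\}+\delta t\ \le\ (a-b)_++8\delta a ,
\end{align*}
where the last inequality uses \eqref{eq:even} for the even index $K-1$, together with $\omega_{K-1}(x)\le a$ and $\omega_K(y)\le a$.
\end{proof}

Reversing the order of the wires while exchanging zeros and ones turns comparators into comparators. It turns an $\eps$-sweep into a \emph{mirrored $\eps$-sweep}, which satisfies
\begin{equation}\label{eq:mirror}
 \zeta_K(x')\le(\zeta_{K-1}(x)-b)_++\eps\,\zeta_{K-1}(x)\qquad\text{for all }K\in[N],
\end{equation}
where $\zeta_K$ counts the zeros outside the first $K$ blocks.

\begin{prop}\label{prop:phase}
For every divisor $b$ of $n$, there is a network of size $\bigO(n)$, uniformly in $b$, with the following property. If $x\in\{0,1\}^n$ has $k$ zeros and at most $2b$ ones on the first $b\lfloor k/b\rfloor$ wires, then the output has at most $b/2$ ones on these wires.
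\end{prop}

\begin{proof}
With $\eps=1/24$, let a \emph{round} consist of an $\eps$-sweep followed by a mirrored $\eps$-sweep. The network consists of two rounds.

Write $k=Kb+h$ with $0\le h<b$, where we may assume $K\ge1$. Every vector with $k$ zeros satisfies
\[
 \zeta_K=\omega_K+h\qquad\text{and}\qquad\zeta_{K-1}=\omega_{K-1}+h+b .
\]
Suppose that $\omega_K(x)\le2b$ and that a round takes $x$ via $x'$ to $x''$. Then $\zeta_{K-1}(x')\le4b$, so \eqref{eq:mirror} and \eqref{eq:sweep} give
\[
 \omega_K(x'')\le\omega_{K-1}(x')+4\eps b\le(\omega_K(x)-b)_++b/4 .
\]
Thus $\omega_K$ is at most $5b/4$ after the first round and at most $b/2$ after the second.
\end{proof}

Let $s(n)$ denote the smallest size of a sorting network on $n$ wires. We can now recover the size bound of~\cite{AKS}.

\begin{theorem}\label{thm:sort}
We have $s(n)=\bigO(n\log n)$.
\end{theorem}

\begin{proof}
We may assume that $n$ is a power of two: if an input is padded with ones on the right, the comparators involving the new wires never act and can be deleted.

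Apply the networks of Proposition~\ref{prop:phase} for $b=n,n/2,\dots,1$ to an input with $k$ zeros. The hypothesis of the proposition is trivial for $b=n$. When $b$ is halved, the initial segment in question grows by at most $b/2$ wires. It then carries at most $b/2+b/2$ ones, which is the hypothesis for $b/2$. In the end, the first $k$ wires carry at most $1/2$ ones, hence none, and the vector is sorted.
\end{proof}

\section{Reflection Relations}\label{sec:refl}

Let $H=\{x\in\R^n:\ip ax\le\beta\}$ be a halfspace, with $\|a\|=1$. The reflection at its boundary is $\varrho_H(x)=x+2(\beta-\ip ax)a$. The \emph{fold} $\phi_H$ fixes the points of $H$ and applies $\varrho_H$ to all other points. For example, the comparator $(i,j)$ is the fold into the halfspace $x_i\le x_j$.

For a sequence $\cH=(H_1,\dots,H_r)$ of halfspaces with data $(a_i,\beta_i)$, we put $\phi_\cH=\phi_{H_r}\circ\dots\circ\phi_{H_1}$ and consider the linear system
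\begin{equation}\label{eq:system}
 z^{i-1}=z^i+\lambda_ia_i,\qquad 0\le\lambda_i\le2(\beta_i-\ip{a_i}{z^i})\qquad(i\in[r]).
\end{equation}
Its $i$-th part is the \emph{reflection relation} of~\cite{KP}. It says that $z^i\in H_i$ and that $z^{i-1}$ lies on the segment from $z^i$ to $\varrho_{H_i}(z^i)$. Let $R_\cH(P)$ be the set of all $z^0$ that occur in a solution with $z^r\in P$.

All $z^i$ are linear functions of $z^r$ and $\lambda_1,\dots,\lambda_r$. So an extended formulation of $P$ yields one of $R_\cH(P)$ with $r$ more variables and $2r$ more inequalities. The following criterion is Theorem~1 of~\cite{KP}, with the halfspaces numbered in reverse.

\begin{theorem}\label{thm:criterion}
Let $P\subseteq Q=\conv(W)$ be polytopes in $\R^n$. If $\varrho_{H_i}(Q)\subseteq Q$ for all $i\in[r]$ and $\phi_\cH(W)\subseteq P$, then $R_\cH(P)=Q$.
\end{theorem}

\begin{proof}
In a solution of \eqref{eq:system}, $z^i\in Q$ implies $z^{i-1}\in\conv\{z^i,\varrho_{H_i}(z^i)\}\subseteq Q$. Hence $R_\cH(P)\subseteq Q$. For $w\in W$, the points $z^0=w$ and $z^i=\phi_{H_i}(z^{i-1})$ give a solution with $z^r\in P$. Hence the convex set $R_\cH(P)$ contains $W$, and therefore $Q$.
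\end{proof}

\section{Applications}

\subsection{Reflection Groups}\label{subsec:groups}

Let $G$ be a finite group generated by orthogonal reflections at linear hyperplanes of $\R^n$. The hyperplanes of all its reflections are its \emph{mirrors}, and the components of the complement of their union are its \emph{chambers}. We need the following facts~\cite[Chapters~1 and~2]{Hum}.
\begin{enumerate}
 \item The group permutes the chambers transitively. The closure $\Phi$ of a chamber contains exactly one point $x^\Phi$ of the orbit of each $x\in\R^n$.
 \item The group is a direct product of irreducible reflection groups acting on mutually orthogonal subspaces, and it fixes the orthogonal complement of their sum pointwise. Up to isometry, each factor is one of the groups $I_2(m)$, $A_{k-1}$, $B_k$, $D_k$ described below, or one of six exceptional groups.
\end{enumerate}

The \emph{$G$-permutahedron} of a polytope $P$ is $\Pi_G(P)=\conv\bigcup_{\gamma\in G}\gamma(P)$. We say that a sequence $\cH$ of halfspaces bounded by mirrors \emph{sorts $G$} if $\phi_\cH(\R^n)\subseteq\Phi$. By~(1), the possible lengths of such sequences do not depend on the choice of $\Phi$.

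\begin{prop}\label{prop:groups}
If $\cH$ sorts $G$, and $P$ is a polytope containing $v^\Phi$ for each of its vertices $v$, then $R_\cH(P)=\Pi_G(P)$.
\end{prop}

\begin{proof}
Folds at mirrors keep every point in its orbit, so $\phi_\cH(\gamma(v))=v^\Phi$ for all $\gamma\in G$. Apply Theorem~\ref{thm:criterion}, taking for $W$ the union of the orbits of the vertices of $P$.
\end{proof}

It remains to find short sequences that sort $G$.

\subsubsection{The dihedral groups}
The mirrors of $I_2(m)$ are the lines in $\R^2$ at angles $j\pi/m$ for integers $j$. We take for $\Phi$ the sector of polar angles $[0,\pi/m]$. Let $H(\alpha)$ be the halfplane of angles $[\alpha-\pi,\alpha]$. The fold into $H(\pi)$ maps the plane to the sector $[0,\pi]$. For $0<\alpha<\pi$, the fold into $H(\alpha)$ maps the sector $[0,2\alpha]$ to $[0,\alpha]$. With $q=\lceil\log_2m\rceil$, the $q+1$ halfplanes
\[
 H(\pi),\ H(2^{q-1}\pi/m),\ H(2^{q-2}\pi/m),\ \dots,\ H(\pi/m)
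\]
therefore sort $I_2(m)$.

\subsubsection{The groups $A_{n-1}$ and $B_n$}
The group $A_{n-1}$ permutes the coordinates, and $\Phi$ is given by $x_1\le\dots\le x_n$. A sorting network sorts it with $s(n)$ halfspaces. The same holds for its irreducible action on the hyperplane $\sum_ix_i=0$, which comparators preserve.

The group $B_n$ permutes coordinates and changes signs, and $\Phi$ is given by $0\le x_1\le\dots\le x_n$. It is sorted by the $n$ halfspaces $x_i\ge0$ followed by a sorting network. These $n$ halfspaces alone sort the group of sign changes.

\subsubsection{The group $D_n$}
Here only even numbers of signs may be changed, and $\Phi$ is given by $|x_1|\le x_2\le\dots\le x_n$. For $k=2,\dots,n$ in turn, fold into $x_1\le x_k$ and then into $-x_1\le x_k$. The second reflection, $(x_1,x_k)\mapsto(-x_k,-x_1)$, preserves $x_k-x_1$, so the two folds achieve $|x_1|\le x_k$. As they only permute the two absolute values, together they do not increase $|x_1|$. After these $2(n-1)$ folds we thus have $|x_1|\le x_k$ for all $k\ge2$, and a sorting network on $x_2,\dots,x_n$ completes the sequence.

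\subsubsection{Exceptional and reducible groups}
For each of the six exceptional groups, any finite sequence that sorts it will do (compare~\cite[Theorem~4.12]{CL}). Write $\Phi$ as an intersection of halfspaces $\ip{a_i}x\le0$ bounded by mirrors, and choose $p$ in its interior. A fold into one of these halfspaces either fixes $x$ or subtracts a positive multiple of $a_i$, which strictly increases $\ip px$. Running through all of them once therefore strictly increases $\ip px$, unless $x\in\Phi$. An orbit has at most $|G|$ points, so $|G|$ such runs sort $G$.

For a general $G$, a point lies in $\Phi$ exactly if, for each irreducible factor, its component lies in the corresponding closed chamber. A fold at a mirror of one factor leaves the other components unchanged. Hence the concatenation of the sequences for the factors sorts $G$. A non-dihedral factor acting in dimension $k$ contributes $\bigO(k\log(k+1))$ halfspaces, these dimensions add up to at most $n$, and there are at most $n/2$ dihedral factors. Proposition~\ref{prop:groups} now gives the main result.

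\begin{theorem}\label{thm:groups}
Let $G$ be a finite reflection group on $\R^n$, $n\ge2$, and let $m$ be maximal such that $I_2(m)$ is an irreducible factor of $G$ (with $m=2$ if there is none). Let $P$ be a polytope containing $v^\Phi$ for each of its vertices $v$. If $P$ has an extended formulation with $n'$ variables and $f'$ inequalities, then $\Pi_G(P)$ has one with $n'+r$ variables and $f'+2r$ inequalities, where
\[
 r=\bigO(n\log n+n\log m).
\]
One can take $r=\lceil\log_2m\rceil+1$ for $I_2(m)$, and $r=\bigO(n\log n)$ for $A_{n-1}$, $B_n$, and $D_n$.
\end{theorem}

\subsection{Huffman Polytopes}\label{subsec:huff}

Consider the rooted trees with $n\ge2$ leaves, labelled by $[n]$, in which each of the $n-1$ inner nodes has two children. The polytope $\huff n\subseteq\R^n$ is the convex hull of their vectors of leaf depths. It is invariant under permutations of the coordinates.

We write $y\preceq x$ if $y$ is a convex combination of vectors obtained by permuting the coordinates of $x$, and we let $\sigma_j(x)$ be the sum of the $j$ largest entries of $x$. Rado's theorem~\cite{Rad} states that, for $x,y\in\R^\ell$, we have $y\preceq x$ if and only if $\sigma_j(y)\le\sigma_j(x)$ for all $j\in[\ell]$, with equality for $j=\ell$.

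The $2n-2$ nodes other than the root can be listed in two ways: as leaves and inner nodes, or as pairs of siblings. (The second list is familiar from Gallager's sibling property~\cite{Gal}.) Thinking of $u\in\R^{n-1}$ as the depths of the inner nodes, with the root first, we put
\[
 \bar u=(u_2,\dots,u_{n-1})\qquad\text{and}\qquad
 c(u)=(u_1+1,u_1+1,\dots,u_{n-1}+1,u_{n-1}+1).
\]
Let $Q_n$ be the set of all $v\in\R^n$ for which some $u$ satisfies
\begin{equation}\label{eq:huff}
 u_1=0,\qquad u_i\le u_{i+1}\le u_i+1\quad(i\in[n-2]),\qquad (v,\bar u)\preceq c(u).
\end{equation}

The linear conditions on $u$ make $c(u)$ non-decreasing. So Proposition~\ref{prop:groups} applies to $P=\{c(u)\}$ and a sorting network on $2n-2$ wires. It lets us replace the last condition in \eqref{eq:huff} by the system \eqref{eq:system} with $z^r=c(u)$ and $z^0=(v,\bar u)$, which is linear in all variables jointly, including $u$. Thus $Q_n$ is convex and has an extended formulation with $n-2+s(2n-2)$ variables and twice as many inequalities.

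\begin{prop}\label{prop:huff}
We have $Q_n=\huff n$ for all $n\ge2$.
\end{prop}

\begin{proof}
Given a tree with leaf depths $v$, let $u$ list the depths of its inner nodes in non-decreasing order. No depth is skipped, and $(v,\bar u)$ is a permutation of $c(u)$. So $v\in Q_n$, and $\huff n\subseteq Q_n$ by convexity.

We prove the other inclusion by induction, starting from $Q_2=\{(1,1)\}=\huff2$. Let $n\ge3$, let $v$ and $u$ satisfy \eqref{eq:huff}, and write $c=c(u)$. Define
\[
 g(k)=\min_{0\le j\le n-2}\big(\sigma_{k+j}(c)-\sigma_j(\bar u)\big)\qquad(0\le k\le n).
\]
By Rado's theorem, a vector $y\in\R^n$ with the same coordinate sum as $v$ satisfies $(y,\bar u)\preceq c$ exactly if $\sigma_k(y)\le g(k)$ for $0\le k\le n$. These inequalities hold for $y=v$, and so the terms $j=0$ and $j=n-2$ show that $g(0)=0$ and $g(n)=\sigma_n(v)$. As a minimum of concave sequences, $g$ is concave. Hence the numbers $w_k=g(k)-g(k-1)$ are non-increasing, and $\sigma_k(w)=g(k)$. This gives
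\[
 v\preceq w\qquad\text{and}\qquad(w,\bar u)\preceq c .
\]

Let $M=u_{n-1}+1$ be the largest entry of $c$. Besides its last two entries, which equal $M$, the vector $c$ has an entry $u_i+1\ge u_{i+1}$ for each $i\in[n-2]$. Therefore $\sigma_{2+j}(c)\ge2M+\sigma_j(\bar u)$ for all $j$, that is, $w_1+w_2\ge2M$. Since $w_2\le w_1=g(1)\le M$, we obtain $w_1=w_2=M$.

Deleting these two largest entries from both sides of $(w,\bar u)\preceq c$ preserves Rado's conditions, and so
\[
 (w_3,\dots,w_n,u_{n-1},\ u_2,\dots,u_{n-2})\preceq c(u_1,\dots,u_{n-2}).
\]
Thus $w'=(w_3,\dots,w_n,u_{n-1})$ lies in $Q_{n-1}=\huff{n-1}$. Giving the last leaf of a tree two children shows that the affine map $y\mapsto(y_{n-1}+1,y_{n-1}+1,y_1,\dots,y_{n-2})$ sends $\huff{n-1}$ into $\huff n$. It sends $w'$ to $w$. Hence $w\in\huff n$, and $v\preceq w$ yields $v\in\huff n$.
\end{proof}

Together with Theorem~\ref{thm:sort}, this proves the following.

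\begin{theorem}\label{thm:huff}
The polytope $\huff n$ has an extended formulation with $n-2+s(2n-2)=\bigO(n\log n)$ variables and twice as many inequalities.
\end{theorem}

\section{Conclusions}\label{sec:concl}

Extended formulations depend only on the size of a sorting network, and this is what leaves room for the short argument of Section~\ref{sec:sort}. We do not recover the logarithmic depth of~\cite{AKS}. Moreover, the constant in our proof of Theorem~\ref{thm:sort} is in the millions, since we chose all parameters for ease of verification. It would be interesting to know how far a more careful analysis of sweeps can reduce it.

The choice of partners in Lemma~\ref{lem:halver} is the only non-constructive step. Any explicit family of halvers of size $\bigO(b/\eps^\kappa)$, for a constant $\kappa$, can be used instead. One fixes $0<\theta<1$ with $\theta^\kappa>1/2$ and, in Lemma~\ref{lem:sweep}, takes $\delta=(1-\theta)\eps/2$ and a $\theta\eps$-sweep in step~(2). Either way, the construction rests on expanding graphs. We do not know whether the permutahedron has an extended formulation of size $\bigO(n\log n)$ that avoids them.

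\end{document}
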